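\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GMet}{\mathbf{GMet}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\qsig}{\widehat{\Sigma}}
\newcommand{\qterm}{\widehat{T}_{\qsig,S}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\dLK}{d_{\textnormal{\L K}}}

\title{A Short Proof of Freeness and Monadicity\\
for Quantitative Algebras with Liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mio, Sarkis and Vignudelli studied algebras on generalised metric spaces whose
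operations are nonexpansive up to a lifting. They proved that term algebras are
free and that the models of a basic theory are the algebras of its term monad.
We give a short proof of both theorems in their original generality. It uses
neither Beck's theorem, nor monadicity over sets, nor an existence theorem for
free models. We also locate the one step where liftings must preserve isometric
embeddings, and shorten the proof that their axioms capture the
\L ukaszyk--Karmowski distance.
\end{abstract}

\section{Introduction}

An equational theory can be studied through its terms, its models or its monad.
Two classical theorems connect these views: terms modulo provable equality form
a free model, and models are the same thing as algebras for the term monad.
Quantitative algebra \cite{MPP16} adds judgments $s=_\varepsilon t$, which bound
the distance between two terms, and both theorems have counterparts for metric
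spaces with nonexpansive operations \cite{BMPP18}.

Mio, Sarkis and Vignudelli \cite{MSV22} replace metric spaces by a category
$\GMet$ of generalised metric spaces. They also let each operation carry its own
way of measuring distances between tuples, called a lifting. For a lifted
signature $\qsig$ and a set $S$ of possibly infinitary Horn clauses, their main
results are as follows.

\medskip\noindent
\textbf{Theorems 4.5 and 4.6 in \cite{MSV22}.} The terms over a space $A$, taken
modulo provable equality and with the least provable distance, form the free
object on $A$ in $\Alg(\qsig,S)$. This construction is a monad $\qterm$ on
$\GMet$.

\medskip\noindent
\textbf{Theorem 4.7 in \cite{MSV22}.} If the clauses of $S$ are \emph{basic},
meaning that their premises only relate variables, then
$\EM(\qterm)\cong\Alg(\qsig,S)$.

\subsection{Earlier Proofs and the Simplification}

The proof in \cite{MSV22} constructs the functor and the monad directly, and only
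then proves freeness. For the isomorphism it starts from the corresponding theorem
over sets, builds a monad functor between the two term monads, applies a result
of Street, and lifts a pair of inverse functors.

Later work treats more general frameworks by Beck's monadicity theorem. This is
the route of \cite{MSV24}, and of Mio and Riba \cite[\S3.1]{MR26}, who take free
objects from the general theory of Horn classes. For varieties over metric
spaces, Ad\'amek \cite{Ada26} refers to the classical argument of the same kind.
These papers do not construct their free objects with the calculus of
\cite{MSV22}. To recover the statements above by this route, one must translate
the liftings into axioms, identify the free object with the term algebra, verify
that suitable coequalisers are created, and invoke Beck's theorem. We shorten the
argument in two ways.

\paragraph{First simplification:} all requirements on a model are checked at
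once. One lemma says that being a model amounts to satisfying a list of clauses,
each of them basic or in $S$. This is the only step that uses the properties of
liftings. Soundness follows from one direction of the lemma, and the fact that the
term algebra is a model follows from the other. Together they give freeness, and
freeness gives the monad with nothing further to check.

\paragraph{Second simplification:} the isomorphism is read off from freeness. For
an algebra $\alpha$ of the monad, the multiplication law at a single element says
that $\alpha$ preserves operations. The unit then carries the premises of any
basic clause into the free algebra, and $\alpha$ carries the conclusion back. No
coequaliser, monad functor or inverse functor has to be constructed.

\medskip
The contribution is the economy of the proof, and its ingredients have earlier
sources. Term models go back to Birkhoff \cite{Bir35} and are standard for Horn
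theories \cite[\S9.2]{Hod93}. Interpreting the generators as constants and
applying soundness is also how \cite{MSV22} obtains the universal property.
Treating metric axioms as Horn axioms appears in \cite{MPP16,FMS21}, and treating
constraints on operations as ordinary axioms is central to \cite{MSV24}; see also
\cite{Sar24}. The passage along the unit and back along $\alpha$ is used for the
clauses of $S$ in \cite{MSV22}, following \cite{BMPP18}. The computation with the
multiplication law is folklore for ordinary varieties.

\subsection{Outline and Main Results}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:liftings} recalls
the framework and proves the lemma on axioms. Section~\ref{sec:free} proves the
results quoted above, as Theorems~\ref{thm:free} and~\ref{thm:em}.

Section~\ref{sec:examples} is not needed for these proofs. It treats the main
example of \cite{MSV22}. It also shows that preservation of isometric embeddings,
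a standing assumption in \cite{MSV22,JMU24}, is needed only for the syntactic
description of free algebras, and not for their existence or for monadicity.

\section{Background}\label{sec:background}

We quote two standard facts, both labelled ``Proposition''. The main theorems use
only the first.

\subsection{Monads}

An algebra for a monad $(M,\eta,\mu)$ is a pair $(A,\alpha)$ with
$\alpha:MA\to A$, $\alpha\circ\eta_A=\id_A$ and
$\alpha\circ\mu_A=\alpha\circ M\alpha$. An arrow $(A,\alpha)\to(B,\beta)$ is an
arrow $h:A\to B$ with $h\circ\alpha=\beta\circ Mh$. These form the
Eilenberg--Moore category $\EM(M)$.

\begin{proposition}[{\cite[\S\S IV.1, VI.1, VI.3]{ML98}}]\label{prop:monad}
Let $U:\mathbf D\to\mathbf C$ be a functor. Suppose that each $A\in\mathbf C$ is
given an object $FA\in\mathbf D$ and an arrow $\eta_A:A\to UFA$, such that every
$f:A\to UB$ equals $U(f^*)\circ\eta_A$ for exactly one $f^*:FA\to B$. Then
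\[
MA=UFA,\qquad Mf=U\big((\eta\circ f)^*\big),\qquad \mu_A=U\big(\id_{MA}^*\big)
\]
define a monad with unit $\eta$. Writing $e_B=\id_{UB}^*$, the assignments
$KB=(UB,Ue_B)$ and $Kh=Uh$ define a functor $K:\mathbf D\to\EM(M)$.
\end{proposition}

Below, $U$ is a forgetful functor and is left out of the notation.

\subsection{Universal Algebra}

A signature $\Sigma$ is a set of operation symbols with finite arities. We write
$\op^B$ for the interpretation of $\op$ in a $\Sigma$--algebra $B$, and
$T_\Sigma Y$ for the algebra of terms over a set $Y$. Every function $f:Y\to B$
extends to a unique homomorphism $f^\sharp:T_\Sigma Y\to B$, which evaluates
terms. Functions act on tuples componentwise. We fix a countably infinite set $X$
of variables.

\subsection{Generalised Metric Spaces}

A \emph{fuzzy relation} on a set $A$ is any function $d=d_A:A\times A\to[0,1]$.
Fix a subset of the following universally quantified conditions:
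\begin{gather}
d(a,b)=d(b,a),\label{m:sym}\\
d(a,a)=0,\label{m:refl}\\
d(a,b)=0\implies a=b,\label{m:sep}\\
d(a,c)\le d(a,b)+d(b,c),\label{m:tri}\\
d(a,c)\le\max\{d(a,b),d(b,c)\}.\label{m:ultra}
\end{gather}
A \emph{space} is a set with a fuzzy relation satisfying the chosen conditions. A
function $f:A\to B$ is \emph{nonexpansive} if $d_B(fa,fa')\le d_A(a,a')$ for all
$a,a'$. It is an \emph{isometric embedding} if it is injective and equality always
holds. Spaces and nonexpansive maps form the category $\GMet$.

\section{Liftings as Axioms}\label{sec:liftings}

\subsection{Structures and Models}

A \emph{lifting} of arity $n$ is a functor $L:\GMet\to\GMet$ of the form
$(A,d)\mapsto(A^n,L(d))$, $f\mapsto f^n$. Thus
\begin{equation}\tag{L1}\label{L1}
L(d_B)(f\vec a,f\vec b)\le L(d_A)(\vec a,\vec b)
\quad\text{for nonexpansive } f:A\to B.
\end{equation}
As in \cite{MSV22}, we assume that liftings preserve isometric embeddings:
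\begin{equation}\tag{L2}\label{L2}
L(d_B)(f\vec a,f\vec b)=L(d_A)(\vec a,\vec b)
\quad\text{for isometric embeddings } f:A\to B.
\end{equation}
A \emph{lifted signature} $\qsig$ equips each symbol $\op$ of a signature $\Sigma$
with a lifting $L_\op$ of the same arity.

A \emph{structure} is a $\Sigma$--algebra with a fuzzy relation, subject to no
conditions. A \emph{morphism} of structures is a nonexpansive homomorphism.

An \emph{atom} is an expression $s=t$ or $s=_\varepsilon t$, with
$s,t\in T_\Sigma X$ and $\varepsilon\in[0,1]$. An assignment $\iota:X\to B$ in a
structure \emph{satisfies} it if $\iota^\sharp s=\iota^\sharp t$, respectively
$d_B(\iota^\sharp s,\iota^\sharp t)\le\varepsilon$. If $\iota$ satisfies an atom
and $h:B\to C$ is a morphism, then $h\iota$ satisfies it too, because
$(h\iota)^\sharp=h\iota^\sharp$. For an atom between variables it is enough that
$h$ be nonexpansive.

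A \emph{(Horn) clause} $\Gamma\Rightarrow\phi$ consists of a set $\Gamma$ of
atoms, possibly infinite, and an atom $\phi$. A structure satisfies it if every
assignment satisfying all of $\Gamma$ satisfies $\phi$. It is \emph{basic} if all
atoms in $\Gamma$ are between variables.

\begin{definition}
Let $S$ be a set of clauses. A \emph{model} of $(\qsig,S)$ is a structure $B$ that
is a space, satisfies $S$, and obeys
\begin{equation}\label{eq:ne}
d_B\big(\op^B(\vec a),\op^B(\vec b)\big)\le L_\op(d_B)(\vec a,\vec b)
\end{equation}
for all $\op,\vec a,\vec b$. Models and morphisms form the category
$\Alg(\qsig,S)$.
\end{definition}

\subsection{The Deductive Apparatus}

We keep the numbering of the conditions in \cite{MSV22}.

\begin{definition}
A \emph{theory} over $\qsig$ is a set of clauses that is closed under the rules
(I) and contains the clauses (II)--(VI). We write $\Gamma\vdash\phi$ for
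membership in a theory.
\begin{itemize}
\item[(I)] \textsf{Hyp}: if $\phi\in\Gamma$, then $\Gamma\vdash\phi$.

\textsf{Cut}: if $\Gamma\vdash\psi$ for all $\psi\in\Gamma'$, and
$\Gamma'\vdash\phi$, then $\Gamma\vdash\phi$.

\textsf{Sub}: if $\Gamma\vdash\phi$, then $\sigma\Gamma\vdash\sigma\phi$ for every
substitution $\sigma:X\to T_\Sigma X$.

\item[(II)] $\emptyset\Rightarrow x=x$;\quad $x=y\Rightarrow y=x$;\quad
$x=y,\ y=z\Rightarrow x=z$;

$\{x_i=y_i\}_{1\le i\le n}\Rightarrow\op(\vec x)=\op(\vec y)$.

\item[(III)] $\emptyset\Rightarrow x=_1y$;\quad
$x=_\varepsilon y\Rightarrow x=_{\varepsilon'}y$ for $\varepsilon'\ge\varepsilon$;

$\{x=_{\varepsilon_i}y\}_{i\in I}\Rightarrow x=_{\inf_i\varepsilon_i}y$.

\item[(IV)] $x=y,\ x=_\varepsilon z\Rightarrow y=_\varepsilon z$;\quad
$x=y,\ z=_\varepsilon x\Rightarrow z=_\varepsilon y$.

\item[(V)] For each of \eqref{m:sym}--\eqref{m:ultra} that was chosen, the
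matching scheme among
\begin{gather*}
x=_\varepsilon y\Rightarrow y=_\varepsilon x;\qquad
\emptyset\Rightarrow x=_0x;\qquad x=_0y\Rightarrow x=y;\\
x=_\varepsilon y,\ y=_{\varepsilon'}z\Rightarrow
x=_{\min\{1,\varepsilon+\varepsilon'\}}z;\\
x=_\varepsilon y,\ y=_{\varepsilon'}z\Rightarrow
x=_{\max\{\varepsilon,\varepsilon'\}}z.
\end{gather*}

\item[(VI)] For each $\op$ of arity $n$, all $\vec x,\vec y\in X^n$, and each space
$(V,\Delta)$ on the set $V$ of entries of $\vec x$ and $\vec y$, the clause
\[
\{w=_{\Delta(w,z)}z\mid w,z\in V\}\Rightarrow
\op(\vec x)=_{L_\op(\Delta)(\vec x,\vec y)}\op(\vec y).
\]
\end{itemize}
Let $\vdash_S$ be the least theory containing $S$. Let $\Ax(S)$ consist of $S$ and
the clauses (II)--(VI).
\end{definition}

In \cite{MSV22}, (VI) is displayed as an inference rule, $L$--\textsf{NE}. Its
hypotheses are only side conditions, so it is the axiom scheme written here. Note
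that \emph{all the clauses (II)--(VI) are basic}.

\begin{lemma}\label{lem:ax}
A structure is a model of $(\qsig,S)$ if and only if it satisfies $\Ax(S)$.
\end{lemma}

\begin{proof}
Every structure $B$ satisfies (II)--(IV). Each scheme in (V) is equivalent to the
matching condition on $d_B$: to recover the condition, take
$\varepsilon,\varepsilon'$ to be the actual distances. It remains to show that,
when $B$ is a space, (VI) is equivalent to \eqref{eq:ne}.

An assignment $\iota$ satisfies the premises of (VI) exactly when its restriction
$(V,\Delta)\to B$ is nonexpansive. In that case \eqref{eq:ne} and \eqref{L1} give
the conclusion:
\[
d_B\big(\op^B(\iota\vec x),\op^B(\iota\vec y)\big)
\le L_\op(d_B)(\iota\vec x,\iota\vec y)\le L_\op(\Delta)(\vec x,\vec y).
\]

Conversely, assume (VI) and take $\vec a,\vec b\in B^n$. Choose an assignment
$\iota$ that maps some $V\subseteq X$ bijectively onto the set of entries of
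$\vec a$ and $\vec b$. Let $\vec x,\vec y\in V^n$ be their preimages, and put
$\Delta(w,z)=d_B(\iota w,\iota z)$. Then $(V,\Delta)$ is a space, isometrically
embedded in $B$ by $\iota$. So (VI) and \eqref{L2} give
\[
d_B\big(\op^B(\vec a),\op^B(\vec b)\big)\le L_\op(\Delta)(\vec x,\vec y)
=L_\op(d_B)(\vec a,\vec b).\qedhere
\]
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Every model of $(\qsig,S)$ satisfies every clause of $\vdash_S$.
\end{theorem}

\begin{proof}
The clauses satisfied by a model include $\Ax(S)$, by Lemma~\ref{lem:ax}. They are
closed under \textsf{Hyp} and \textsf{Cut} by the definition of satisfaction. They
are closed under \textsf{Sub} because $\iota$ satisfies $\sigma\phi$ exactly when
$\iota^\sharp\sigma$ satisfies $\phi$. Hence they form a theory containing $S$.
\end{proof}

\section{Term Algebras and Their Monad}\label{sec:free}

Fix $\qsig$ and an arbitrary set $S$ of clauses.

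\subsection{The Term Algebra}

Let $A$ be a space. Extend $\qsig$ to $\qsig_A$ with a fresh constant for each
$a\in A$, so that the closed terms of $\qsig_A$ are the elements of $T_\Sigma A$.
The lifting of a new constant sends every space to a single point, with
self-distance $0$ if \eqref{m:refl} was chosen and $1$ otherwise.\footnote{These
are the values specified in \cite{MSV22}. The one-point space is called terminal
there, which is accurate only when the value is $0$. Terminality plays no role
here.} Thus \eqref{eq:ne} holds for any interpretation of these constants in a
space. Put
\[
S_A=S\cup\{\emptyset\Rightarrow a=_{d_A(a,a')}a'\mid a,a'\in A\}.
\]
The theory $\vdash_{S_A}$ over $\qsig_A$ contains $\vdash_S$, since its
$\Sigma$--clauses form a theory over $\qsig$. It is therefore the extension of
$\vdash_S$ by $A$ used in \cite{MSV22}. Call an atom $\phi$ between closed terms
\emph{provable} if $\emptyset\vdash_{S_A}\phi$.

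\begin{definition}
For $s,t\in T_\Sigma A$, write $s\equiv t$ if $s=t$ is provable, and let $I(s,t)$
be the set of $\varepsilon$ for which $s=_\varepsilon t$ is provable. The
\emph{term algebra} $FA$ is the quotient $T_\Sigma A/{\equiv}$ with
\[
d_{FA}([s],[t])=\inf I(s,t).
\]
The map $\eta_A:A\to FA$ sends $a$ to $[a]$.
\end{definition}

\begin{lemma}\label{lem:term}
$FA$ is well defined and is a model of $(\qsig,S)$.
\end{lemma}

\begin{proof}
Let $\Gamma\Rightarrow\phi$ be in $\Ax(S)$ and let $\sigma:X\to T_\Sigma A$. By
\textsf{Sub} and \textsf{Cut},
\begin{equation}\label{eq:closed}
\text{if all atoms of $\sigma\Gamma$ are provable, then so is $\sigma\phi$.}
\end{equation}
For (II), this says that $\equiv$ is a congruence. For (III), it says that
$I(s,t)$ is the closed interval $[\inf I(s,t),1]$. For (IV), it says that $I(s,t)$
depends only on $[s]$ and $[t]$.

Hence $FA$ is a structure, and the assignment $x\mapsto[\sigma x]$, which
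evaluates $t$ to $[\sigma t]$, satisfies an atom $\psi$ exactly when $\sigma\psi$
is provable. Every assignment in $FA$ has this form, by choosing representatives.
So \eqref{eq:closed} says that $FA$ satisfies $\Ax(S)$, and Lemma~\ref{lem:ax}
applies.
\end{proof}

\subsection{Freeness and Monadicity}

\begin{theorem}[Freeness]\label{thm:free}
The map $\eta_A$ is nonexpansive. For every model $B$ of $(\qsig,S)$ and every
nonexpansive $f:A\to B$, there is exactly one morphism $f^*:FA\to B$ with
$f^*\circ\eta_A=f$, namely $f^*[t]=f^\sharp t$.
\end{theorem}

\begin{proof}
The first claim holds because each $a=_{d_A(a,a')}a'$ is provable.

Interpret each new constant $a$ in $B$ as $f(a)$. Since $f$ is nonexpansive, this
gives a model of $(\qsig_A,S_A)$, in which a closed term $t$ has value
$f^\sharp t$. By soundness, $s\equiv t$ implies $f^\sharp s=f^\sharp t$, and
$\varepsilon\in I(s,t)$ implies $d_B(f^\sharp s,f^\sharp t)\le\varepsilon$. So
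$[t]\mapsto f^\sharp t$ is a well-defined nonexpansive homomorphism sending $[a]$
to $f(a)$. It is the only one, because the classes $[a]$ generate $FA$.
\end{proof}

Proposition~\ref{prop:monad} now gives a monad $M$ on $\GMet$, where $MA$ is the
space underlying $FA$. By the formula for $f^*$,
\begin{align*}
Mf\,[t(a_1,\dots,a_k)]&=[t(fa_1,\dots,fa_k)],\\
\mu_A\,[t([t_1],\dots,[t_k])]&=[t(t_1,\dots,t_k)].
\end{align*}
These are the formulas that define $\qterm$ in \cite{MSV22}. Hence $\qterm$ is a
well-defined monad, equal to $M$.

\begin{theorem}[Monadicity]\label{thm:em}
If all clauses of $S$ are basic, then the functor
$K:\Alg(\qsig,S)\to\EM(\qterm)$ of Proposition~\ref{prop:monad} is an isomorphism
of categories.
\end{theorem}

\begin{proof}
For $(A,\alpha)\in\EM(M)$, let $A_\alpha$ be the structure on the space $A$ with
operations
\[
\op^\alpha(\vec a)=\alpha\big(\op^{FA}(\eta_A\vec a)\big).
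\]

\emph{Step 1: $K$ is injective on objects, full and faithful.} For a model $B$,
the map $e_B$ is a homomorphism with $e_B\circ\eta_B=\id$. Hence
$\op^{e_B}=\op^B$, so $KB$ determines $B$. If $h:KB\to KC$ is an arrow of
$\EM(M)$, then $h\circ e_B=e_C\circ Mh$ is a homomorphism. As $e_B$ is a surjective
homomorphism, $h$ is a homomorphism too, so $K$ is full. It is faithful because
$Kh=h$.

\emph{Step 2: $\alpha$ is a morphism $FA\to A_\alpha$.} It is nonexpansive, being
an arrow of $\GMet$. For $\vec u\in(MA)^n$, put $w=\op^{FMA}(\eta_{MA}\vec u)$.
Since $\mu_A=\id^*$ and $M\alpha=(\eta_A\alpha)^*$ are homomorphisms,
\[
\mu_A(w)=\op^{FA}(\vec u),\qquad M\alpha(w)=\op^{FA}(\eta_A\alpha\vec u).
\]
The law $\alpha\circ\mu_A=\alpha\circ M\alpha$ at $w$ therefore reads
$\alpha(\op^{FA}(\vec u))=\op^\alpha(\alpha\vec u)$.

\emph{Step 3: $A_\alpha$ is a model.} Let $\Gamma\Rightarrow\phi$ be in $\Ax(S)$,
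and let $\iota:X\to A_\alpha$ satisfy $\Gamma$. The clause is basic and $\eta_A$
is nonexpansive, so $\eta_A\iota$ satisfies $\Gamma$. As $FA$ satisfies $\Ax(S)$,
the assignment $\eta_A\iota$ satisfies $\phi$. By Step~2, so does
$\alpha\eta_A\iota=\iota$. Thus $A_\alpha$ is a model by Lemma~\ref{lem:ax}.

Finally, $\alpha$ is a morphism with $\alpha\circ\eta_A=\id$, so
$\alpha=e_{A_\alpha}$ by the uniqueness in Theorem~\ref{thm:free}. That is,
$KA_\alpha=(A,\alpha)$. With Step~1, $K$ is bijective on objects and on hom-sets.
\end{proof}

\section{Examples and an Extension}\label{sec:examples}

\subsection{The \L ukaszyk--Karmowski Distance}

Take as spaces the \emph{diffuse metric spaces}, defined by \eqref{m:sym} and
\eqref{m:tri}. Convex algebras have a binary operation $+_p$ for each $p\in(0,1)$,
subject to the set $E$ of equations
\begin{gather*}
x+_px=x,\qquad x+_py=y+_{1-p}x,\\
(x+_qy)+_pz=x+_{pq}\big(y+_{\frac{p(1-q)}{1-pq}}z\big).
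\end{gather*}
Let $\mD A$ be the set of finitely supported probability distributions on $A$,
with $\varphi+_p\psi=p\varphi+(1-p)\psi$, and let $\delta_a$ be the point mass at
$a$.

\begin{proposition}[see \cite{Jac10}]\label{prop:convex}
$\mD A$ is the free convex algebra on the set $A$, with unit $a\mapsto\delta_a$.
\end{proposition}

For a space $(A,d)$, and with $p_1=p$ and $p_2=1-p$, define
\[
\dLK(\varphi,\psi)=\sum_{a,b}\varphi(a)\psi(b)\,d(a,b),\qquad
L^p(d)(\vec a,\vec b)=\sum_{i,j=1}^2p_ip_j\,d(a_i,b_j).
\]
The relation $\dLK$ is symmetric. Its triangle inequality follows by averaging
\eqref{m:tri} with weights $\varphi(a)\psi(b)\theta(c)$. The relation $L^p(d)$
inherits both properties through the map
$\vec a\mapsto\delta_{a_1}+_p\delta_{a_2}$, and \eqref{L1} and \eqref{L2} hold
term by term. Let $\qsig_{\textnormal{\L K}}$ give $+_p$ the lifting $L^p$.

\begin{theorem}[{\cite[Theorem 5.6]{MSV22}}]
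$(\mD A,\dLK)$ is the free model of $(\qsig_{\textnormal{\L K}},E)$ on $(A,d)$.
\end{theorem}

The original proof decomposes two distributions simultaneously. The familiar
device of writing $c$ as $c+_pc$ (see, e.g., \cite{FP17}) lets us treat one at a
time.

\begin{proof}
As $\dLK$ is affine in each argument, \eqref{eq:ne} holds with equality, so
$\mD A$ is a model. Also $\dLK(\delta_a,\delta_b)=d(a,b)$. Let $f:A\to B$ be a
nonexpansive map into a model. Proposition~\ref{prop:convex} gives a unique
homomorphism $g:\mD A\to B$ with $g\delta_a=fa$, and we must show that $g$ is
nonexpansive. By \eqref{eq:ne},
\[
d_B(b+_pb',c)=d_B(b+_pb',c+_pc)\le p\,d_B(b,c)+(1-p)\,d_B(b',c).
\]
A distribution that is not a point mass has the form $\delta_a+_p\varphi'$, where
$\varphi'$ has smaller support. By induction,
$d_B(g\varphi,c)\le\sum_a\varphi(a)\,d_B(fa,c)$ for all $\varphi$ and $c$. Using
this twice, with symmetry,
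\[
d_B(g\varphi,g\psi)\le\sum_{a,b}\varphi(a)\psi(b)\,d_B(fa,fb)
\le\dLK(\varphi,\psi).\qedhere
\]
\end{proof}

\subsection{Liftings That Do Not Preserve Embeddings}

Condition \eqref{L2} entered only in the last equality of the proof of
Lemma~\ref{lem:ax}. It can be dropped if, following Birkhoff \cite{Bir35}, we
replace provability by truth in all models. For basic $S$, the next result is also
within reach of \cite{MSV24}, whose judgments allow arbitrary spaces of variables.

\begin{theorem}\label{thm:general}
Suppose that the liftings of $\qsig$ are not required to satisfy \eqref{L2}. Then
$\Alg(\qsig,S)$ still has a free object on every space. If $S$ is basic, the
resulting functor $K$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $f$ range over all nonexpansive maps $f:A\to B_f$ into models. There is at
least one, into the one-point model with distance $0$. Redefine $FA$ by
identifying $s,t\in T_\Sigma A$ when $f^\sharp s=f^\sharp t$ for all $f$, and put
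\[
d_{FA}([s],[t])=\sup_f d_{B_f}(f^\sharp s,f^\sharp t).
\]
Then $\eta_A$ is nonexpansive, and $f^*[t]=f^\sharp t$ is the unique morphism with
$f^*\circ\eta_A=f$. An assignment $\iota$ in $FA$ satisfies an atom exactly when
every $f^*\iota$ does. So $FA$ satisfies each clause that holds in all models,
including (V) and $S$. It is a model because \eqref{eq:ne} in each $B_f$ and
\eqref{L1} give
\[
d_{FA}\big(\op^{FA}(\vec u),\op^{FA}(\vec v)\big)
\le\sup_fL_\op(d_{B_f})(f^*\vec u,f^*\vec v)\le L_\op(d_{FA})(\vec u,\vec v).
\]

Models satisfy $\Ax(S)$ without \eqref{L2}. So the proof of Theorem~\ref{thm:em}
applies unchanged, except for the last sentence of Step~3. There $A_\alpha$ is a
space satisfying $S$, and \eqref{eq:ne} follows directly:
\begin{align*}
d_A\big(\op^\alpha(\vec a),\op^\alpha(\vec b)\big)
&\le d_{FA}\big(\op^{FA}(\eta_A\vec a),\op^{FA}(\eta_A\vec b)\big)\\
&\le L_\op(d_{FA})(\eta_A\vec a,\eta_A\vec b)\le L_\op(d_A)(\vec a,\vec b).\qedhere
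\end{align*}
\end{proof}

The syntactic description in Theorem~\ref{thm:free} does need \eqref{L2}. Take
metric spaces, $S=\emptyset$ and one unary symbol $\op$. Let $L(d)(a,b)$ be
$d(a,b)$ if a continuous path joins $a$ and $b$, and $1$ otherwise. This is a
metric, and \eqref{L1} holds because nonexpansive maps are continuous.

On finite spaces, $L$ agrees with the discrete lifting, which puts distinct points
at distance $1$. The two liftings therefore have the same clauses (VI) and the same
syntactic term algebra on $A=[0,1]$. The discrete lifting allows any function as
$\op$, including one on $[0,1]$ with $0\mapsto0$ and $\frac12\mapsto1$. By
Theorem~\ref{thm:free} for that lifting, $[\op(0)]$ and $[\op(\frac12)]$ are at
distance $1$. But $[0]$ and $[\frac12]$ are at distance at most $\frac12$, and
$\eta_A$ provides a path between them. So this term algebra violates
\eqref{eq:ne} for $L$.

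\section{Conclusion}

The freeness and monadicity theorems of \cite{MSV22} follow from the description
of models by the clauses $\Ax(S)$. These clauses hold in the term algebra by
substitution and cut. When they are basic, they pass to every algebra of the monad
through the retraction $\alpha\circ\eta=\id$. Preservation of isometric embeddings
serves only to express the constraint on an operation by clauses in finitely many
variables.

\end{document}
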